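\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\be}{\mathbf{e}}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{Lorentzian and Alexander polynomials of Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
String some rational tangles into a necklace so that the crossings alternate, and orient the resulting link in any way. We show that the absolute values of the coefficients of its Alexander polynomial form a log-concave sequence. This proves Stoimenow's strengthening of Fox's trapezoidal conjecture for Montesinos links. The proof covers a larger class of alternating links, which also contains the two-bridge and the special alternating ones. We cut the diagram into pieces of constant sign, and attach to each positive piece a volume polynomial and to each negative piece the generating function of a polymatroid.
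\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a non-split oriented alternating link. By \cite{Cro59, Mur58}, its Alexander polynomial satisfies
\[
\Delta_L(-t) = a_0 + a_1t + \dotsb + a_dt^d \quad\text{with all } a_k>0,
\]
up to a factor $\pm t^{j/2}$. A \emph{rational tangle} is a diagram with four ends, built from one crossing by repeatedly twisting two adjacent ends. A \emph{necklace} is a cyclic sequence of disks with four ends each, in which two adjacent ends of each disk run to the next disk without further crossings. A \emph{Montesinos diagram} is a necklace of rational tangles. A Montesinos link that is alternating has an alternating Montesinos diagram \cite{LT88}.

\begin{thm}\label{thm:main1}
If $L$ is an alternating Montesinos link, with any orientation, then $a_k^2 \geq a_{k-1}a_{k+1}$ for all $0<k<d$.
\end{thm}

Fox \cite{Fox62} conjectured that $(a_k)$ is trapezoidal for every alternating knot, and Stoimenow \cite{Sto05} conjectured that it is log-concave, which is stronger. Trapezoidality is known for two-bridge knots \cite{Har79}, for a large family of algebraic knots \cite{Mur85}, and for plumbings of special alternating links \cite{AJK24}. Log-concavity was proved for two-bridge knots by Banfield \cite{Ban22}, and for special alternating links by Hafner, M\'esz\'aros, and Vidinas \cite{HMV24}. Gao and Yuan \cite{GY26} recently sharpened the latter result and extended it to Eulerian digraphs. To our knowledge, the Montesinos case was open. We do not prove Stoimenow's conjecture for all alternating links; Example~\ref{eg:limit} shows where the method stops.

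\smallskip
The difficulty is that a Montesinos diagram usually has crossings of both signs. Cutting it into pieces of constant sign expresses $\Delta_L(-t)$ as a sum of products of log-concave polynomials with a common center of symmetry. Such a sum is unimodal, but need not be log-concave. We deduce Theorem~\ref{thm:main1} from a criterion under which the whole sum is a coefficient of a single Lorentzian polynomial.

Let $D$ be a connected oriented alternating diagram on the sphere, with a checkerboard coloring. By a \emph{circle} we mean a simple closed curve that avoids the crossings and meets $D$ transversally in four points. These points cut it into four arcs. An arc is \emph{parallel} if the strands at its two ends cross the circle in the same direction. Two strands enter the circle and two leave it, so an arc is parallel if and only if the opposite arc is. The circle is \emph{balanced} if no arc is parallel. Otherwise exactly two arcs are parallel, and we call the circle \emph{positive} if they are black and \emph{negative} if they are white. Since $D$ alternates, we may choose the coloring so that a small circle around a crossing has the sign of that crossing.

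\begin{defn}
A \emph{sign decomposition} of $D$ is a finite set $\mathcal C$ of disjoint balanced circles such that no component of their complement contains crossings of both signs. Given a component, collapse the disk beyond each of its boundary circles to a vertex. The resulting connected $4$-valent plane graph is a \emph{piece}, and the new vertices are its \emph{sockets}. A piece is \emph{negative} if it has a negative crossing, and \emph{positive} otherwise. A socket is \emph{anchored} if a bigon of the piece joins it to a crossing.
\end{defn}

\begin{thm}\label{thm:main2}
Suppose that $D$ has a sign decomposition in which every socket of every negative piece is anchored. Then the coefficients of $\Delta_D(-t)$ form, up to a global sign, a log-concave sequence with no internal zeros.
\end{thm}

No condition is placed on the positive pieces. The case $\mathcal C=\emptyset$ is the theorem of \cite{HMV24}. We prove Theorem~\ref{thm:main2} in Section~\ref{sec:glue}.

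\begin{proof}[Proof of Theorem~\ref{thm:main1} from Theorem~\ref{thm:main2}]
We first observe that in any necklace, the unbalanced boundary circles all have the same sign. The bigons between consecutive disks have a common color, and each boundary circle has two opposite arcs in these bigons. Hence either all arcs in the bigons are parallel or none is. The parallel arcs of every unbalanced circle have the color of the bigons in the first case, and the other color in the second.

A rational tangle with crossings $c_1,\dotsc,c_\ell$, listed in order of construction, has nested circles $C_1,\dotsc,C_\ell$, where $C_j$ surrounds $c_1,\dotsc,c_j$. The inside of $C_j$, a small disk around $c_{j+1}$, and the outside of $C_{j+1}$ form a necklace. So $c_{j+1}$ has the sign of $C_j$ if $C_j$ is unbalanced, and the sign of $C_{j+1}$ if $C_{j+1}$ is unbalanced.

Let $D$ be an alternating Montesinos diagram, and let $\mathcal C$ consist of the balanced circles $C_j$ of all its tangles. A piece lying inside a tangle has crossings $c_{i+1},\dotsc,c_j$ with $C_{i+1},\dotsc,C_{j-1}$ unbalanced, so these crossings have one sign. Its sockets are $C_j$ and, if $i>0$, also $C_i$. They are anchored by $c_j$ and $c_{i+1}$ respectively.

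One piece remains. Each of its crossings has the sign of the outermost circle of its tangle, which is unbalanced. These signs agree by the first observation. Passing to the mirror image if necessary, which does not change $(a_k)$, we may assume that this piece is positive. Theorem~\ref{thm:main2} now applies.
\end{proof}

\begin{rem}
The same proof works for an alternating diagram obtained by placing a rational tangle at each vertex of any connected $4$-valent plane graph, provided that the unbalanced outermost circles have the same sign. For a necklace this proviso is automatic.
\end{rem}

\begin{eg}\label{eg:85}
The pretzel knot $P(3,3,2)=8_5$ has, up to mirror image, six positive crossings and a clasp of two negative crossings. A circle around the clasp is balanced, and its socket is anchored in the negative piece but not in the positive one. Write $h_k=u^k+u^{k-1}v+\dotsb+v^k$. Section~\ref{sec:glue} attaches to the two pieces the polynomials
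\[
g_+ = xh_5+uv\,h_2^2 \qquad\text{and}\qquad g_-=u+v+x .
\]
The coefficient of $x$ in $g_+g_-$ is $(u+v)h_5+uv\,h_2^2$. Its coefficients $1,3,4,5,4,3,1$ are those of $\Delta_{8_5}(-t)$.
\end{eg}

One step of the proof echoes an idea of Eur, Nepal, and Qin \cite{ENQ26}. They observe that a polynomial recording only \emph{which} degree vectors admit a matching is the exponential generating function of a polymatroid, and they use this to build ``inducing operators'' that preserve Lorentzian polynomials. In our setting every piece has a spanning tree polynomial that becomes Lorentzian after its exponents are reversed and its coefficients normalized. To glue pieces of opposite signs, we must use one reversed and one unreversed polynomial, and reversal does not preserve the Lorentzian property in general. It does preserve it for the generating function of a polymatroid. We show that the polynomial of a piece with anchored sockets is the image of such a generating function under an identification of variables, a special case of an inducing operator. A second identification then assembles the pieces.

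\section{Spanning trees of Eulerian digraphs}\label{sec:trees}

Write $x^{[\alpha]}=x^\alpha/\alpha!$. A homogeneous polynomial $f=\sum c_\alpha x^\alpha$ is \emph{denormalized Lorentzian} if $N(f):=\sum c_\alpha x^{[\alpha]}$ is Lorentzian in the sense of \cite{BH20}; we allow $f=0$. A finite set $J\subset\ZZ^m$ is \emph{M-convex} if it is a translate of the set of lattice points in the base polytope of a polymatroid. If $J$ is M-convex, then so is $\kappa-J$ for every $\kappa\in\ZZ^m$.

\begin{prop}\label{prop:lor}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The volume of $\lambda_1P_1+\dotsb+\lambda_mP_m$ is a Lorentzian polynomial in $\lambda$ for any polytopes $P_1,\dotsc,P_m$ \cite[Theorem~4.1]{BH20}.
\item The support of a nonzero Lorentzian polynomial is M-convex, and $\sum_{\alpha\in J}x^\alpha$ is denormalized Lorentzian for every M-convex $J\subset\ZZ^m_{\geq0}$ \cite[Theorems~2.25 and~3.10]{BH20}.
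\item The polynomial $\sum_k b_ku^kv^{n-k}$ is denormalized Lorentzian if and only if $(b_k)$ is nonnegative and log-concave with no internal zeros \cite[Example~2.26]{BH20}.
\item Denormalized Lorentzian polynomials are closed under setting variables equal, under products, and under taking the coefficient of a power of a variable.
\end{enumerate}
\end{prop}

Part (iv) is also known \cite{BH20, BLP23}, and it follows quickly from \cite{ENQ26}. For a partition $\mathcal S=(S_1,\dotsc,S_n)$ of the variables, the inducing operator $\mathcal I_{\mathcal S}$ sends $x^{[\alpha]}$ to $y^{[\beta]}$, where $\beta_j=\sum_{i\in S_j}\alpha_i$. It preserves Lorentzian polynomials by \cite[Theorem~1.3]{ENQ26}, and $\mathcal I_{\mathcal S}(N(f))$ is the normalization of the polynomial obtained from $f$ by setting $x_i=y_j$ for $i\in S_j$. Products reduce to the case of disjoint variables, where $N(fg)=N(f)N(g)$ and \cite[Corollary~2.32]{BH20} applies. Taking a coefficient of $f$ amounts to differentiating $N(f)$ and setting a variable to zero.

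\smallskip
Let $\Gamma$ be a connected digraph with arc set $E$, possibly with loops and parallel arcs. A set of arcs is \emph{Eulerian} if as many of its arcs enter each vertex as leave it. Fix a partition $E=E_1\sqcup\dotsb\sqcup E_m$ into nonempty Eulerian sets, so that $\Gamma$ is strongly connected. Fix also a root vertex $r$. An \emph{in-tree} is a spanning tree whose arcs all point toward $r$. Set
\[
s_\Gamma(x):=\sum_{T\text{ in-tree}}x^{\alpha(T)},\qquad\text{where }\alpha_k(T)=|T\cap E_k| .
\]
Let $\kappa_k=|E_k|-1$. Each $E_k$ contains a directed cycle, so $\alpha(T)\leq\kappa$. The \emph{reversal} of $s_\Gamma$ is
\[
s_\Gamma^*(x):=\sum_{T\text{ in-tree}}x^{\kappa-\alpha(T)} .
\]

Let $\Lambda$ be the quotient of $\ZZ^E$ by the coboundaries, that is, by the vectors whose entry on each arc $a\to b$ is $\phi(b)-\phi(a)$ for some integer function $\phi$ on the vertices. For any spanning tree $T$, the classes $[e]$ with $e\notin T$ form a basis of $\Lambda$. Since each $E_k$ is Eulerian, the formula $\sigma_k(\xi)=\sum_{e\in E_k}\xi_e$ defines a map $\sigma\colon\Lambda\to\ZZ^m$. Let
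\[
P_k:=\conv\{[e]:e\in E_k\}\subset\Lambda\otimes\RR .
\]
Each $P_k$ lies in a fiber of $\sigma$. We normalize volumes in these fibers by the lattice $\ker\sigma$.

\begin{thm}\label{thm:volume}
For $\lambda\in\RR^m_{>0}$, the volume of $\lambda_1P_1+\dotsb+\lambda_mP_m$ equals $N(s^*_\Gamma)(\lambda)$. In particular, $s^*_\Gamma$ is denormalized Lorentzian.
\end{thm}

The dissection used below is due to T\'othm\'er\'esz \cite{Tot24}. Mixed volumes were applied to Eulerian digraphs in \cite{GY26}.

\begin{proof}
Let $K$ be the cone spanned by all classes $[e]$. For an in-tree $T$, let $K_T$ be the cone spanned by the $[e]$ with $e\notin T$.

We first show that the cones $K_T$ cover $K$. Regard $\xi\in\RR^E_{\geq0}$ as a vector of arc lengths, and let $d(a)$ be the length of a shortest directed path from $a$ to $r$. The vector $\xi'$ with entry $\xi_e+d(b)-d(a)$ on the arc $e\colon a\to b$ has the same class as $\xi$. It is nonnegative and vanishes on an in-tree of shortest paths.

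We next show that an interior point of $K_{T'}$ lies in no other cone $K_{T''}$. Suppose that $\xi',\xi''\geq0$ vanish on $T',T''$ respectively, and that $\xi''-\xi'$ is the coboundary of a real function $\phi$. Summing along the path from $a$ to $r$ in $T'$ gives $\phi(r)\geq\phi(a)$, and summing along the path in $T''$ gives $\phi(r)\leq\phi(a)$. So $\xi'=\xi''$. For an interior point of $K_{T'}$, the vector $\xi'$ vanishes only on $T'$, and hence $T''=T'$.

Now $\sum_k\lambda_kP_k=K\cap\sigma^{-1}(\lambda)$ is dissected by the polytopes $K_T\cap\sigma^{-1}(\lambda)$. In the basis $\{[e]:e\notin T\}$ of $\Lambda$, such a polytope is the product over $k$ of the $\lambda_k$-th dilate of the standard simplex on $E_k\setminus T$. That simplex has dimension $\kappa_k-\alpha_k(T)$, so the product has volume $\lambda^{[\kappa-\alpha(T)]}$. Summing over $T$ gives the formula, and Proposition~\ref{prop:lor}(i) gives the last assertion.
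\end{proof}

\begin{rem}
Let $L_1$ and $L_2$ be the Laplacians of two Eulerian digraphs on the same vertex set whose union is connected. By the matrix-tree theorem and the case $m=2$ of Theorem~\ref{thm:volume}, each principal cofactor of $L_1+tL_2$ has log-concave coefficients. The case $L_2=L_1^{\mathsf T}$ is proved in \cite{GY26}.
\end{rem}

The polynomial $s_\Gamma$ itself need not be denormalized Lorentzian (Example~\ref{eg:limit}). We now describe a situation in which it is. Let $H$ be a connected plane graph with at least one edge, and replace each edge by two opposite arcs. For a face $F$, let $E_F$ be the set of arcs that have $F$ on their right. These arcs form a closed walk, so $E_F$ is Eulerian. Write $s_H$ for the resulting polynomial, which has one variable $X_F$ for each face.

\begin{thm}\label{thm:plane}
There is an M-convex set $J$ such that $s_H=\sum_{\alpha\in J}X^\alpha$. In particular, $s_H$ is denormalized Lorentzian.
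\end{thm}

This is a form of K\'alm\'an's correspondence between arborescences and hypertrees \cite{Kal13}, and a statement of the same kind underlies \cite{HMV24}. We derive it from Theorem~\ref{thm:volume}.

\begin{proof}
Let $\mathcal V$, $\mathcal E$, and $\mathcal F$ be the sets of vertices, edges, and faces of $H$, and let
\[
\Lambda'=\Big\{(a,b)\in\ZZ^{\mathcal F}\times\ZZ^{\mathcal E}:\sum_F a_F=\sum_e b_e\Big\}.
\]
Send an arc of the edge $e$ that has $F$ on its right to $(\be_F,\be_e)$. This map kills coboundaries, because every $E_F$ and every pair of opposite arcs is Eulerian. The induced map $\Lambda\to\Lambda'$ is onto, because the incidence graph of faces and edges is connected. The ranks $2|\mathcal E|-|\mathcal V|+1$ and $|\mathcal F|+|\mathcal E|-1$ agree by Euler's formula, so it is an isomorphism.

Under this isomorphism, $\sigma$ is the projection $(a,b)\mapsto a$, and $P_F$ is a translate of the coordinate simplex on the set $\mathcal E_F$ of edges bounding $F$. By \cite[Theorem~9.3]{Pos09}, the volume of a Minkowski sum of such simplices is $\sum_{\gamma}\lambda^{[\gamma]}$. The sum runs over the $\gamma\in\ZZ^{\mathcal F}_{\geq0}$ with total $|\mathcal E|-1$ that satisfy the Hall-type condition
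\[
\sum_{F\in S}\gamma_F\leq\Big|\bigcup_{F\in S}\mathcal E_F\Big|-1\qquad\text{for all nonempty }S\subseteq\mathcal F .
\]
Comparing with Theorem~\ref{thm:volume}, we see that every nonzero coefficient of $s^*_H$ equals $1$. The support $J^*$ of $s_H^*$ is M-convex by Proposition~\ref{prop:lor}(ii). Hence $s_H$ is the generating function of the M-convex set $J=\kappa-J^*$.
\end{proof}

\section{Gluing the pieces}\label{sec:glue}

We may assume that $D$ has a crossing. Fix a sign decomposition $\mathcal C$, and give each $C\in\mathcal C$ a variable $x_C$, shared by the two pieces that it bounds. The faces of a piece inherit the checkerboard coloring.

We attach a digraph $\Gamma_p$ to each piece $p$. Its vertices are the black faces of $p$ if $p$ is positive, and the white faces if $p$ is negative. At a crossing of $p$, the two corners of that color lie between the two incoming strands and between the two outgoing strands. Draw an arc from the first to the second and place it in $E_u$, and place the opposite arc in $E_v$. At a socket $C$, join the two corners of that color by a pair of opposite arcs, which form the set $E_C$.

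Walk around a face of that color. The direction of the strands relative to the walk reverses at every crossing and at no socket, so tails and heads of arcs in $E_u$ alternate. Thus $E_u$ and $E_v$ are Eulerian, as is each $E_C$. We write $s_p(u,v,x)$ for the polynomial $s_{\Gamma_p}$, omitting $u$ and $v$ if $p$ has no crossings. It has degree at most one in each $x_C$. The Laplacians of $E_u$ and $E_v$ are transposes of each other, so the matrix-tree theorem shows that $s_p$ is symmetric in $u$ and $v$.

For any diagram $D'$, let $\nabla_{D'}(z)$ be its Conway polynomial. Let $\tau(D')$ be the number of ways to smooth all its crossings into a single closed curve. Both vanish if $D'$ is disconnected.

\begin{prop}\label{prop:known}
Let $D'$ be an oriented alternating diagram, and let $i=\sqrt{-1}$.
\begin{enumerate}[label=(\roman*)]
\item \cite{Cro59, Mur58, Kau83} We have $\nabla_{D'}\big(i(t^{1/2}+t^{-1/2})\big)=\eta F_{D'}(t)$, where $|\eta|=1$ and $F_{D'}\in\ZZ_{\geq0}[t^{\pm1/2}]$ satisfies $F_{D'}(1)=\tau(D')$. Up to a unit, $F_{D'}(t)$ is $\Delta_{D'}(-t)$.
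\item \cite{Kau83, MS03} If $D'$ is connected and its crossings have one sign, so that $D'$ is a piece without sockets, then $F_{D'}(t)=s_{D'}(t^{1/2},t^{-1/2})$.
\end{enumerate}
\end{prop}

The equality in (ii) is usually stated up to a unit. The unit is $1$ here because both sides have nonnegative coefficients and are invariant under $t\mapsto t^{-1}$.

Since the circles in $\mathcal C$ are balanced, both smoothings of a socket respect the orientation. For a set $A$ of sockets of $p$, let $D_p^A$ be the oriented alternating diagram obtained by merging the two white corners at each socket in $A$, and the two black corners at every other socket. A \emph{state} is a choice of a set $A_p$ for each piece such that every $C\in\mathcal C$ belongs to $A_p$ for exactly one of the two pieces that it bounds. The next lemma is Conway's formula for tangle sums \cite{Con70}, with the signs made explicit.

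\begin{lem}\label{lem:sum}
We have $F_D=\sum\prod_pF_{D_p^{A_p}}$, where the sum runs over all states.
\end{lem}

\begin{proof}
Let a balanced circle cut an arbitrary oriented diagram $D'$ into two sides. Let $D_j^{b}$ and $D_j^{w}$ be the diagrams obtained from side $j$ by collapsing the other side to a socket and merging its black or its white corners, respectively. Then
\begin{equation}\label{eq:cut}
\nabla_{D'}=\nabla_{D_1^b}\nabla_{D_2^w}+\nabla_{D_1^w}\nabla_{D_2^b}
\qquad\text{and}\qquad
\tau(D')=\tau(D_1^b)\tau(D_2^w)+\tau(D_1^w)\tau(D_2^b).
\end{equation}
For the first identity, the skein relation reduces side $1$ to descending tangles. Since the circle is balanced, each of these is isotopic to a crossingless tangle, possibly with split unknots. For such tangles the identity holds because $\nabla$ is $1$ on the unknot and $0$ on split links. For the second identity, a smoothing of $D'$ is a single curve exactly when neither side contains a closed curve and the two sides pair the four points differently.

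Applying \eqref{eq:cut} along each circle of $\mathcal C$ gives
\[
\nabla_D=\sum\prod_p\nabla_{D_p^{A_p}}\qquad\text{and}\qquad\tau(D)=\sum\prod_p\tau(D_p^{A_p}).
\]
By Proposition~\ref{prop:known}(i), the first identity is the assertion of the lemma, except that each term carries a factor of absolute value $1$. At $t=1$, the second identity says that equality holds in the triangle inequality. So all nonzero terms carry the same factor as $F_D$.
\end{proof}

For each piece, define
\[
g_p:=\begin{cases}s_p^*&\text{if $p$ is positive,}\\ s_p&\text{if $p$ is negative.}\end{cases}
\]
This polynomial is homogeneous and has degree at most one in each $x_C$. For a set $A$ of sockets, write $x^A=\prod_{C\in A}x_C$.

\begin{lem}\label{lem:coeff}
The coefficient of $x^A$ in $g_p(t^{1/2},t^{-1/2},x)$ is $F_{D_p^A}(t)$.
\end{lem}

\begin{proof}
Let $G_p$ be the plane graph that has one edge for each crossing and each socket of $p$, and whose doubling is $\Gamma_p$. In-trees of $\Gamma_p$ correspond to spanning trees of $G_p$. Let $B$ be a set of sockets. Smooth the sockets of $p$ so that the corners corresponding to vertices of $G_p$ merge exactly at the sockets in $B$.

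If $B$ contains a cycle of $G_p$, or if the other sockets contain a cut, then the smoothed diagram is disconnected, and no spanning tree has socket set $B$. Otherwise the smoothed diagram is connected, and its graph is obtained from $G_p$ by contracting $B$ and deleting the other sockets. The spanning trees of this minor correspond to the spanning trees of $G_p$ with socket set $B$, and the correspondence preserves directions toward the root. In both cases, Proposition~\ref{prop:known} shows that the coefficient of $x^B$ in $s_p(t^{1/2},t^{-1/2},x)$ is the polynomial $F$ of the smoothed diagram.

If $p$ is negative, the vertices are white faces, so we take $B=A$. If $p$ is positive, they are black faces, so we take $B$ to be the complement of $A$. Reversal replaces $x^B$ by $x^A$. Since $\kappa_u=\kappa_v$, its effect on $u$ and $v$ when $uv=1$ is to exchange them, and $s_p$ is symmetric in these two variables.
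\end{proof}

\begin{lem}\label{lem:anchored}
If $p$ is a negative piece whose sockets are all anchored, then $s_p$ is denormalized Lorentzian.
\end{lem}

\begin{proof}
For each socket, choose a bigon joining it to a crossing. The two strands of the bigon run in opposite directions, because they are adjacent at a socket. So the bigon is black, and the edges of $G_p$ given by the socket and by the crossing have the same endpoints. Deleting all socket edges from $G_p$ therefore leaves a connected plane graph $H_0$.

The faces of $H_0$ are the black faces of the diagram $D_p^\emptyset$. At each black corner of a negative crossing, one strand enters and one leaves. Hence each face of $H_0$ lies either to the right of all its boundary strands or to the left of all of them. Label it $u$ in the first case and $v$ in the second. Every arc in $E_u$ then has a face labeled $u$ on its right, and every arc in $E_v$ has a face labeled $v$ on its right.

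Suppose that an edge of $H_0$ was chosen by the sockets $C_1,\dotsc,C_j$. Replace it by $j+1$ parallel edges, and label the $j$ new faces $x_{C_1},\dotsc,x_{C_j}$. Doing this for every edge gives a plane graph $H$. Weight each arc of $H$ by the label of the face on its right. The arcs that replace the given edge have total weight $u+x_{C_1}+\dotsb+x_{C_j}$ in one direction and $v+x_{C_1}+\dotsb+x_{C_j}$ in the other. These are the total weights of the corresponding arcs of $\Gamma_p$.

The in-tree polynomial depends only on the total weight from each vertex to each other vertex. So $s_p$ is obtained from $s_H$ by setting each $X_F$ equal to the label of $F$. The lemma follows from Theorem~\ref{thm:plane} and Proposition~\ref{prop:lor}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Each $g_p$ is denormalized Lorentzian, by Theorem~\ref{thm:volume} if $p$ is positive and by Lemma~\ref{lem:anchored} if $p$ is negative. Let $f(u,v)$ be the coefficient of $\prod_{C\in\mathcal C}x_C$ in $\prod_pg_p$. By Proposition~\ref{prop:lor}(iv), it is denormalized Lorentzian.

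Each variable $x_C$ occurs only in the two factors belonging to the pieces that $C$ bounds. The terms contributing to $f$ are therefore indexed by the states, and Lemmas~\ref{lem:sum} and~\ref{lem:coeff} give $f(t^{1/2},t^{-1/2})=F_D(t)$. Since $f$ is homogeneous, $f$ and $F_D$ have the same sequence of coefficients. Proposition~\ref{prop:lor}(iii) completes the proof.
\end{proof}

Lemma~\ref{lem:anchored} fails without anchors, as the following example shows.

\begin{eg}\label{eg:limit}
For the positive piece $p$ of Example~\ref{eg:85}, the graph $G_p$ is a hexagon with a long diagonal as its socket, and $s_p=h_5+xh_2^2$. The Hessian of $\partial_v^3N(s_p)$ in the variables $u,v,x$ is
\[
\begin{pmatrix}1&1&2\\1&1&1\\2&1&0\end{pmatrix}.
\]
It has positive trace and determinant $-1$, hence two positive eigenvalues. So $s_p$ is not denormalized Lorentzian. Gluing $p$ to a negative copy of itself gives an alternating arborescent diagram, and this decomposition does not satisfy the hypothesis of Theorem~\ref{thm:main2}. By Lemma~\ref{lem:sum}, its coefficients are those of $h_5^2+uv\,h_2^4$, namely $1,3,7,14,21,25,21,14,7,3,1$. They are still log-concave.
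\end{eg}

\begin{ques}
Does the conclusion of Theorem~\ref{thm:main2} hold for every diagram that has a sign decomposition?
\end{ques}

The observation on necklaces in the proof of Theorem~\ref{thm:main1} shows that every alternating arborescent diagram has a sign decomposition. A positive answer would thus prove Stoimenow's conjecture for all such diagrams.

\end{document}
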